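# Arithmetic duality for the eta-inverted sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local Tate duality and Poitou–Tate duality for the 2-local $\eta$-inverted motivic sphere spectrum, and more generally for all finite Artin–Tate spectra. One dualizing spectrum, defined over $\mathbb Z[1/2]$, serves for all $p$-adic fields and all number fields, and the invariant map is the Weil index. The Tate–Shafarevich groups are finite and come in dual pairs. We calculate them for the sphere and find that the $\eta$-inverted stems satisfy the Hasse principle exactly when the number field has at most one real place.

## 1. Introduction

Guillou and Isaksen [GI1, GI2] and Andrews and Miller [AM] determined the $\eta$-inverted two-complete motivic stable stems over $\mathbb C$ and $\mathbb R$. Wilson [Wi] obtained them over $\mathbb Q$ by comparing spectral sequences over $\mathbb Q$ and its completions, as Ormsby and Østvær [OØ] had done for $BP\langle n\rangle$. After work of Ormsby and Röndigs [OR], Bachmann and Hopkins [BH] found the answer over every field of characteristic different from 2. Röndigs [Rö] has since treated characteristic 2.

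These results describe one field at a time. In Galois cohomology, the passage from a number field to its completions is governed by the duality theorems of Tate and Poitou. This paper proves their counterparts in $\eta$-inverted motivic homotopy theory.

All base rings contain $1/2$. All spectra and abelian groups, including the Witt ring $W(F)$, are localized at 2. Write $\mathcal C(B)=\mathcal{SH}(B)[\eta^{-1}]_{(2)}$ and $\mathbb S$ for its unit. For $X\in\mathcal C(B)$, let $\Gamma(B,X)$ be the spectrum of maps from $\mathbb S$ to $X$. Its homotopy group $\pi_nX(B)$ is the $n$th Milnor–Witt stem of $X$. We put $A^\vee=\operatorname{Hom}(A,\mathbb Q/\mathbb Z_{(2)})$.

Call $E\in\mathcal C(F)$ a *finite Artin–Tate spectrum* if it lies in the thick subcategory generated by the $\Sigma^\infty_+\operatorname{Spec}L$ with $L/F$ finite and separable. Since $\eta$ is inverted, this includes every finite motivic cell spectrum. In section 2 we construct a spectrum $\mathbb I$ over $\mathbb Z[1/2]$ with $\pi_{-1}\mathbb I(F)=W(F)$ for every field $F$. The *Cartier dual* of $E$ is $E^*=\underline{\operatorname{Hom}}(E,\mathbb I)$.

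Let $E$ be a finite Artin–Tate spectrum. Theorem 6 shows that over a $p$-adic field $F$ the pairing
$$\pi_nE(F)\times\pi_{-n-1}E^*(F)\to W(F)\xrightarrow{\ \text{Weil index}\ }\mathbb Q/\mathbb Z_{(2)}$$
is perfect. Over a number field $K$, theorem 9 gives a long exact sequence
$$\cdots\to\pi_nE(K)\to\pi_nE(\mathbb A_K)\to\pi_{-n-1}E^*(K)^\vee\to\pi_{n-1}E(K)\to\cdots.$$
Here $\pi_nE(\mathbb A_K)$ is a restricted product over the completions, with 2 inverted at the real places. Write $\operatorname{Sha}_n(E)$ for the kernel of $\pi_nE(K)\to\pi_nE(\mathbb A_K)$. Theorem 10 shows that this group is finite and that
$$\operatorname{Sha}_{n-1}(E)\cong\operatorname{Sha}_{-n-1}(E^*)^\vee .$$

Theorem 11 calculates these groups for the sphere. If $K$ has $r$ real places, the map to all of its completions has kernel
$$\ker\Big(\pi_n\mathbb S(K)\to\prod_v\pi_n\mathbb S(K_v)\Big)\cong\begin{cases}(\mathbb Z/2)^{r-1}& r\ge1,\ n>0,\ n\equiv3\bmod 4\\ 0&\text{otherwise.}\end{cases}$$

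The proof has two inputs, neither of which is new. One is the resolution of $\mathbb S$ by connective Witt theory [BH, Ba]. The other is the reciprocity law for Witt groups, which goes back to Weil [We] and Knebusch and Scharlau [KS]. We combine them through an analogue of the class formations of Artin and Tate. The definition of $\mathbb I$ is modeled on Brown–Comenetz duality for the $K(1)$-local sphere. The closest earlier results I know are the Tate–Poitou duality of Blumberg and Mandell for $K(1)$-local $K$-theory [BM], and the Anderson duality of Hebestreit, Land, and Nikolaus for the $L$-theory of $\mathbb Z$ [HLN].

These results fall short of a local–global theory for the motivic sphere itself. They say nothing about $\eta$-torsion, or about varieties whose spectra are not Artin–Tate.

## 2. The dualizing spectrum

Let $KW$ be the Witt theory spectrum and $kw$ its connective cover. We use the following results of Bachmann and Hopkins [BH, Theorem 1.1 and §3], and of Bachmann [Ba] in mixed characteristic.

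**Theorem 1.** There is an $E_\infty$ ring map $\psi=\psi^3\colon KW\to KW$ over $\mathbb Z[1/2]$ with $\psi(\beta)=9\beta$, where $\beta\in\pi_4KW$ is the invertible Bott element. Let $B$ be a field, or the ring of integers of a $p$-adic field with $p$ odd. Then
$$\pi_*KW(B)=W(B)[\beta^{\pm1}],\qquad \pi_*kw(B)=W(B)[\beta],$$
and $\psi$ is the identity on $W(B)$. Over $B$ there is a fiber sequence
$$\mathbb S\to kw\xrightarrow{\varphi}\Sigma^4kw$$
whose first map is the unit, with $\beta\varphi=\psi-1$.

**Definition 2.** Let $J$ be the equalizer of $\psi$ and the identity of $KW$ in $E_\infty$ rings over $\mathbb Z[1/2]$. The *dualizing spectrum* $\mathbb I$ is the cofiber of the unit $\mathbb S\to J$.

There is thus a cofiber sequence of $J$-modules
$$J\to KW\xrightarrow{\psi-1}KW\xrightarrow{\partial}\Sigma J.\tag{1}$$
We write $A[m]$ for the kernel of $m$ on $A$, so that $A[0]=A=A/0$.

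**Lemma 3.** For $B$ as in theorem 1,
$$\pi_nJ(B)\cong\begin{cases}W(B)[8k]& n=4k\\ W(B)/8k& n=4k-1\\ 0&\text{otherwise,}\end{cases}$$
where $k$ ranges over $\mathbb Z$. The spectrum $\Gamma(B,\mathbb S)$ is the connective cover of $\Gamma(B,J)$, and $\Gamma(B,\mathbb I)$ is its truncation to negative degrees.

*Proof.* On $W(B)\beta^k$ the map $\psi-1$ is multiplication by $9^k-1$, which is $8k$ times a unit of $\mathbb Z_{(2)}$. This gives the formula.

The maps $kw\to KW$ and $\beta\colon\Sigma^4kw\to KW$ induce a map from the fiber sequence of theorem 1 to (1). On $\pi_n$ the first is bijective for $n\ge0$. The second is bijective for $n\geq1$ and injective for $n=0$. Hence the induced map $\mathbb S\to J$ is bijective on $\pi_n$ for $n\ge0$. It is the unit, because $\pi_0J(B)\to\pi_0KW(B)$ is injective. Finally, $\pi_n\mathbb S(B)=0$ for $n<0$ by theorem 1. ∎

To treat local fields and number fields together, fix a field $F$ and let $\mathcal D$ be one of the following categories.

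* The category $\mathcal C(F)$.
* If $F$ is a number field, the filtered colimit of the categories $\mathcal C(\mathcal O_S)$ over its rings of $S$-integers.

In the second case an object of $\mathcal D$ comes with a model over almost all primes. By continuity of $\mathcal{SH}$ [Ho, Appendix C], finite Artin–Tate spectra over $F$ lift uniquely to the thick subcategory of $\mathcal D$ generated by finite étale schemes. Maps out of these lifts may be computed over $F$. The spectra $\mathbb S$, $KW$, $J$, and $\mathbb I$ have their models over $\mathbb Z[1/2]$. A finite Artin–Tate spectrum $E$ is dualizable, so $E^*=DE\wedge\mathbb I$ also belongs to $\mathcal D$.

For a finite separable extension $f\colon\operatorname{Spec}L\to\operatorname{Spec}F$, put
$$X_L=f_\sharp f^*X\simeq f_*f^*X,$$
and let $\operatorname{tr}\colon X_L\to X$ be the counit. On $\pi_0\mathbb S=\pi_0KW$ it induces the Scharlau transfer $W(L)\to W(F)$ for the field trace [Ho, Theorem 1.9 and §5].

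**Definition 4.** A *Witt formation* over $F$ consists of an exact functor $C$ from $\mathcal D$ to spectra and a homomorphism $\gamma\colon\pi_0C(KW)\to\mathbb Q/\mathbb Z_{(2)}$. We require the following for every finite separable $L/F$, where $N_L$ denotes the $W(L)$-module $\pi_0C(KW_L)$.

* (a) $\pi_nC(KW_L)=0$ unless $4\mid n$, and $\psi$ is the identity on $N_L$.
* (b) $\pi_nC(\mathbb S_L)=0$ for $n<0$, and $\pi_nC(\mathbb I_L)=0$ for $n\ge0$.
* (c) The pairing $(x,w)\mapsto\gamma(\operatorname{tr}(wx))$ induces an isomorphism $N_L\to W(L)^\vee$.

By (a) and the sequence (1), the groups $\pi_nC(J_L)$ are given by the formula of lemma 3 with $N_L$ in place of $W(B)$. By (b), they agree with $\pi_nC(\mathbb S_L)$ for $n\ge0$ and with $\pi_nC(\mathbb I_L)$ for $n<0$. In particular $\partial$ identifies $N_L$ with $\pi_{-1}C(\mathbb I_L)$, compatibly with $\operatorname{tr}$.

A class $y\in\pi_{-n-1}E^*(F)$ is a map $E\to\Sigma^{n+1}\mathbb I$. For $x\in\pi_nC(E)$ we have $y_*x\in\pi_{-1}C(\mathbb I)=N_F$, and we define
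$$\langle x,y\rangle=\gamma(y_*x).$$

**Proposition 5.** For every Witt formation and every finite Artin–Tate spectrum $E$, this pairing induces isomorphisms
$$\pi_nC(E)\to\pi_{-n-1}E^*(F)^\vee .$$

*Proof.* For $n=0$ this is a natural transformation between homological functors of $E$, and the other degrees are its values on the shifts of $E$. The spectra for which it is an isomorphism in all degrees therefore form a thick subcategory. So we may assume $E=\mathbb S_L$. Then $y$ corresponds to a class in $\pi_{-n-1}\mathbb I(L)$, and
$$\langle x,y\rangle=\gamma(\operatorname{tr}(y\cdot x)).$$

Both groups vanish if $n<0$ or if $n\equiv1,2\bmod4$. In the remaining cases, regard $x$ as an element of $\pi_nC(J_L)$ and $y$ as an element of $\pi_{-n-1}J(L)$. Then $y\cdot x$ is given by the action of the ring $\pi_*J(L)$. We calculate it up to sign, using that $\partial$ is $J$-linear.

Suppose $n=4k$. Then $x$ maps to a class $a\beta^k$ with $a\in N_L[8k]$, and $y=\partial(w\beta^{-k})$ with $w\in W(L)/8k$. Multiplication by $y$ is the composite of $J_L\to KW_L$, multiplication by $w\beta^{-k}$, and $\partial$. Thus $y\cdot x=\partial(wa)$, and the map in question is the map
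$$N_L[8k]\to(W(L)/8k)^\vee$$
induced by (c).

Suppose $n=4k-1$. Then $x=\partial(a\beta^k)$ with $a\in N_L/8k$, and $y$ maps to a class $w\beta^{-k}$ with $w\in W(L)[8k]$. Again $y\cdot x=\partial(wa)$, and the map in question is the map
$$N_L/8k\to(W(L)[8k])^\vee$$
induced by (c). Both maps are isomorphisms, because $(-)^\vee$ is exact. ∎

## 3. Local fields

Say that $F$ has *Poincaré duality of dimension $d$* if $\operatorname{cd}_2(F)=d$ and, for every finite separable $L/F$, the ring $H^*(L;\mathbb Z/2)$ is a finite Poincaré duality algebra of dimension $d$. Algebraically closed fields, finite fields, and nonarchimedean local fields have this property with $d=0$, $1$, and $2$ respectively.

Let $I^j(L)$ be the $j$th power of the fundamental ideal. By the Milnor conjecture [OVV] and the Arason–Pfister theorem [Lam, Chapter X], the filtration by these ideals is Hausdorff and has associated graded ring $H^*(L;\mathbb Z/2)$. So if $F$ has Poincaré duality of dimension $d$, then $I^{d+1}(L)=0$ and $I^d(L)\cong\mathbb Z/2$.

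**Theorem 6.** Let $F$ have Poincaré duality of dimension $d$, and let $\gamma\colon W(F)\to\mathbb Q/\mathbb Z_{(2)}$ be a homomorphism that is nonzero on $I^d(F)$. For every finite Artin–Tate spectrum $E$, the composite
$$\pi_nE(F)\times\pi_{-n-1}E^*(F)\to\pi_{-1}\mathbb I(F)=W(F)\xrightarrow{\gamma}\mathbb Q/\mathbb Z_{(2)}$$
is a perfect pairing of finite groups.

*Proof.* Every $W(L)$ is finite. Hence the groups are finite, by lemma 3 and a thick subcategory argument. By proposition 5, it remains to show that $C=\Gamma(F,-)$ and $\gamma$ form a Witt formation. Conditions (a) and (b) follow from theorem 1 and lemma 3, with $N_L=W(L)$.

The Scharlau transfer preserves the powers of the fundamental ideal and induces corestriction on cohomology [EKM]. Corestriction is surjective in degree $\operatorname{cd}_2(F)$ [NSW, Chapter III]. Therefore $\gamma\circ\operatorname{tr}$ is nonzero on $I^d(L)$.

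Let $x\in W(L)$ be nonzero, say $x\in I^j(L)\smallsetminus I^{j+1}(L)$. Poincaré duality provides $w\in I^{d-j}(L)$ such that $wx$ generates $I^d(L)$. So the map in (c) is injective. It is then bijective, since $W(L)$ is finite. ∎

## 4. Number fields

Let $K$ be a number field and take $\mathcal D$ to be the colimit of the $\mathcal C(\mathcal O_S)$. For $X\in\mathcal D$ define
$$\Gamma(\mathbb A_K,X)=\operatorname*{colim}_S\Big(\prod_{v\in S}\Gamma(K_v,X)\times\prod_{v\notin S}\Gamma(\mathcal O_v,X)\Big)\times\prod_{v\text{ real}}\Gamma(K_v,X)[1/2].$$
The first two products run over finite places, and $S$ runs over sufficiently large finite sets of them. Inverting 2 at the real places plays the part of passing to Tate cohomology. A complex place would contribute zero, since $2=0$ in $W(\mathbb C)$.

This is an exact functor of $X$. We write $\pi_nX(\mathbb A_K)$ for its homotopy groups. For a finite extension $L/K$ we have $\Gamma(\mathbb A_K,X_L)\simeq\Gamma(\mathbb A_L,X)$.

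**Lemma 7.** Let $E$ be a finite Artin–Tate spectrum over $K$, and let $X$ be $E$, $E^*$, or $KW$. For almost all $v$, the map $\pi_*X(\mathcal O_v)\to\pi_*X(K_v)$ is injective. Hence $\pi_nX(\mathbb A_K)$ is a restricted product of the local groups.

*Proof.* Let $v$ be nondyadic, with uniformizer $\varpi$. Consider the natural map
$$(1,\langle\varpi\rangle)\colon\Gamma(\mathcal O_v,X)\oplus\Gamma(\mathcal O_v,X)\to\Gamma(K_v,X).$$
It is an equivalence for $X=KW$ by Springer's theorem [Lam, Chapter VI]. It is then an equivalence for $J$ by (1), and for $\mathbb S$ and $\mathbb I$ by lemma 3. The same holds over unramified extensions, where $\varpi$ is still a uniformizer.

For almost all $v$, the model of $E$ lies in the thick subcategory generated by finite étale $\mathcal O_v$-schemes. For such $v$ the map is an equivalence for $E$ and for $E^*$. ∎

Put $W(\mathbb A_K)=\pi_0KW(\mathbb A_K)$. This is the restricted product of the $W(K_v)$ over the finite places, with respect to the $W(\mathcal O_v)$, times one copy of $\mathbb Q$ for each real place.

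Fix a nontrivial additive character $e$ of the adeles that is trivial on $K$. Weil [We] attaches to a quadratic form $q$ over $K_v$ an eighth root of unity, the index of the character of second degree $e_v\circ q$. Written additively, it gives a homomorphism $\gamma_v\colon W(K_v)\to\frac18\mathbb Z/\mathbb Z\subset\mathbb Q/\mathbb Z_{(2)}$ with the following properties.

1. On $I^2(K_v)$ it is the local invariant of the Clifford algebra.
2. It is $\pm\frac18$ times the signature if $v$ is real, and zero if $v$ is complex.
3. It vanishes on $W(\mathcal O_v)$ for almost all $v$.
4. We have $\sum_v\gamma_v(q)=0$ for $q\in W(K)$.
5. If $w$ is a place of $L$ above $v$, then $\gamma_v\circ\operatorname{tr}$ is the index $\gamma_w$ for the character $e\circ\operatorname{Tr}_{L/K}$.

By property 1, theorem 6 applies to $\gamma_v$ at every finite place. At a real place, extend $\gamma_v$ to $\mathbb Q$ by the formula $x\mapsto\pm x/8$ of property 2. Then $\gamma_K=\sum_v\gamma_v$ is defined on $W(\mathbb A_K)$ and vanishes on $W(K)$.

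The next statement is a form of classical reciprocity, compare [KS]. We include a proof because of the modification at the real places.

**Proposition 8.** The pairing $(x,w)\mapsto\gamma_K(wx)$ gives an exact sequence
$$0\to W(K)\to W(\mathbb A_K)\to W(K)^\vee\to0.$$

*Proof.* Let $r$ be the number of real places. For $0\le j\le3$, let $F^j\subset W(\mathbb A_K)$ consist of the families with finite components in $I^j(K_v)$ and real components in $2^j\mathbb Z_{(2)}$. Since $I^3(K_v)=0$ at finite places, $\gamma_K$ vanishes on $F^3$. So the complex is filtered by the subcomplexes
$$I^j(K)\to F^j\to\big(W(K)/I^{3-j}(K)\big)^\vee .$$
We show that every layer of this filtration is exact.

The signatures identify $I^3(K)$ with $(8\mathbb Z_{(2)})^r=F^3$ [Lam, Chapter VI]. Hence the subcomplex for $j=3$ is exact. The quotient by the subcomplex for $j=0$ is
$$0\to(\mathbb Q/\mathbb Z_{(2)})^r\to I^3(K)^\vee,$$
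and the second map is an isomorphism by property 2.

For $j=0,1,2$ the layer is
$$H^j(K;\mathbb Z/2)\to{\prod_v}'H^j(K_v;\mathbb Z/2)\to H^{2-j}(K;\mathbb Z/2)^\vee .$$
The product runs over the noncomplex places and is restricted with respect to the unramified classes. By property 1, the second map is the sum of the local cup product pairings.

These three sequences are short exact by class field theory [NSW, Chapter VIII]. For $j=2$ this is the Albert–Brauer–Hasse–Noether theorem, and for $j=0$ it is the dual of that theorem. For $j=1$ it is the global square theorem together with Artin reciprocity modulo squares. ∎

**Theorem 9.** For every finite Artin–Tate spectrum $E$ over a number field $K$ there is a natural long exact sequence
$$\cdots\to\pi_nE(K)\to\pi_nE(\mathbb A_K)\to\pi_{-n-1}E^*(K)^\vee\to\pi_{n-1}E(K)\to\cdots.$$
The middle map sends $x$ to $y\mapsto\sum_v\gamma_v(y_v\cdot x_v)$.

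*Proof.* Let $C(X)$ be the cofiber of $\Gamma(K,X)\to\Gamma(\mathbb A_K,X)$. We claim that $C$ and $\gamma_K$ form a Witt formation. Let $L/K$ be finite.

By proposition 8 for $L$, the map $W(L)\to W(\mathbb A_L)$ is injective. Hence
$$\pi_*C(KW_L)=N_L[\beta^{\pm1}],\qquad N_L=W(\mathbb A_L)/W(L),$$
and $\psi$ is the identity on $N_L$ by theorem 1. This proves (a).

By lemma 3, the spectra $\Gamma(L,\mathbb S)$ and $\Gamma(\mathbb A_L,\mathbb S)$ are connective, and so is their cofiber. The spectra $\Gamma(L,\mathbb I)$ and $\Gamma(\mathbb A_L,\mathbb I)$ have homotopy only in negative degrees. So $\pi_nC(\mathbb I_L)=0$ for $n>0$, and
$$\pi_0C(\mathbb I_L)=\ker\big(W(L)\to W(\mathbb A_L)\big)=0.$$
This proves (b).

The transfer commutes with base change to each $K_v$, so on $W(\mathbb A_L)$ it is given by the local Scharlau transfers. By property 5 we have $\gamma_K\circ\operatorname{tr}=\gamma_L$. Thus (c) is proposition 8 for $L$.

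Proposition 5 now identifies $\pi_nC(E)$ with $\pi_{-n-1}E^*(K)^\vee$. The sequence of the theorem is the long exact sequence of the cofiber, and the formula for the middle map is the definition of the pairing. ∎

For $X=E$ or $E^*$, put $\operatorname{Sha}_n(X)=\ker\big(\pi_nX(K)\to\pi_nX(\mathbb A_K)\big)$. By lemma 7, it consists of the classes that vanish at every finite place and are torsion at every real place.

**Theorem 10.** For every finite Artin–Tate spectrum $E$ over $K$, the groups $\operatorname{Sha}_n(E)$ and $\operatorname{Sha}_n(E^*)$ are finite, and there is a natural isomorphism
$$\operatorname{Sha}_{n-1}(E)\cong\operatorname{Sha}_{-n-1}(E^*)^\vee .$$

*Proof.* Put $M=\pi_{-n-1}E^*(K)$. Write $\pi_nE(\mathbb A_K)=A_f\times A_\infty$ for the finite and real parts. By theorem 9,
$$\operatorname{Sha}_{n-1}(E)\cong\operatorname{coker}(A_f\times A_\infty\to M^\vee).$$

Consider the countable $\mathbb Z_{(2)}$-modules $P$ such that $2^mP$ is finitely generated for some $m$. They are closed under submodules, quotients, and extensions. They include every $W(L)$, because $8W(L)\subset I^3(L)$. By lemma 3 they therefore include $M$ and $\pi_{n-1}E(K)$. In particular the torsion subgroup $T\subset M$ has bounded exponent, and $M/T$ is free of finite rank.

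We first remove the real places. The group $\pi_*\mathbb I(L)[1/2]$ is concentrated in degree $-1$, where it has one copy of $\mathbb Q$ for each real place of $L$. A thick subcategory argument gives two consequences.

* The group $M[1/2]$ is the product of the $\pi_{-n-1}E^*(K_v)[1/2]$ over the real places.
* The $\mathbb Q$-valued pairings at the real places identify $A_\infty$ with $\operatorname{Hom}(M,\mathbb Q)$.

Since $M/T$ is free, the image of $A_\infty$ in $M^\vee$ is $(M/T)^\vee$. Hence
$$\operatorname{Sha}_{n-1}(E)\cong\operatorname{coker}(A_f\to T^\vee).$$

The group $T^\vee$ is the Pontryagin dual of the discrete group $T$, so it is compact. The group $A_f$ is the countable union of the subgroups
$$A_S=\prod_{v\in S}\pi_nE(K_v)\times\prod_{v\notin S}\pi_nE(\mathcal O_v).$$
By theorem 6 and lemma 7 these are products of finite groups, so they are compact. A class $y\in T$ is defined over $\mathcal O_v$ for almost all $v$. By property 3, its pairing with $x\in A_S$ depends on only finitely many coordinates of $x$. So $A_S\to T^\vee$ is continuous and has closed image.

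Since $\operatorname{Sha}_{n-1}(E)$ is countable, $T^\vee$ is a countable union of cosets of these closed images. By Baire's theorem, one of the images is open. The image of $A_f$ is therefore open, and hence closed and of finite index.

It follows that $\operatorname{Sha}_{n-1}(E)$ is finite and is dual to the annihilator of $A_f$ in $T$. By theorem 6, this annihilator consists of the torsion classes of $M$ that vanish at every finite place. By the first of the two consequences above, a class of $M$ is torsion exactly when it is torsion at every real place. So the annihilator is $\operatorname{Sha}_{-n-1}(E^*)$. ∎

## 5. The Hasse principle for the sphere

For $k\ge1$, lemma 3 identifies $\pi_{-4k}\mathbb I(K)$ with $\pi_{4k}\mathbb S(K)$, and $\pi_{-4k-1}\mathbb I(K)$ with $\pi_{4k-1}\mathbb S(K)$. In positive degrees, the sequence of theorem 9 for $E=\mathbb S$ therefore breaks into the exact sequences
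$$0\to\pi_{4k}\mathbb S(K)\to\pi_{4k}\mathbb S(\mathbb A_K)\to\pi_{4k-1}\mathbb S(K)^\vee\to\pi_{4k-1}\mathbb S(K)\to\pi_{4k-1}\mathbb S(\mathbb A_K)\to\pi_{4k}\mathbb S(K)^\vee\to0.$$

Let $r$ be the number of real places of $K$. Inside $\mathbb Z_{(2)}^r$, let $D$ be the lattice of vectors with even coordinate sum. Let $\Lambda$ be the lattice of vectors whose coordinates all have the same parity.

**Theorem 11.** The Tate–Shafarevich groups of the sphere are
$$\operatorname{Sha}_n(\mathbb S)\cong\begin{cases}D/2k\Lambda& n=4k-1>0\\0&\text{otherwise.}\end{cases}$$
The map $\pi_n\mathbb S(K)\to\prod_v\pi_n\mathbb S(K_v)$, with $v$ running over all places, has kernel $(\mathbb Z/2)^{r-1}$ if $r\ge1$ and $n=4k-1>0$. It is injective otherwise.

*Proof.* The group $\pi_{4k}\mathbb S(K)$ is a subgroup of $W(K)$, which injects into $W(\mathbb A_K)$. So only the degrees $n=4k-1>0$ need attention. There $\pi_n\mathbb S(K)=W(K)/8k$.

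At a finite place, 8 annihilates $W(K_v)$. Hence $\operatorname{Sha}_n(\mathbb S)=U/8kW(K)$, where $U\subset W(K)$ is the group of classes that vanish at all finite places.

A class in $U$ has even rank and trivial discriminant, and its Clifford invariant is supported at an even number of real places. Conversely, every class with these properties lies in $U$, and every even set of real places occurs. Since $I^3(K)\cong(8\mathbb Z_{(2)})^r$, the signatures identify $U$ with $4D$. By weak approximation they map $W(K)$ onto $\Lambda$. Thus
$$\operatorname{Sha}_n(\mathbb S)\cong4D/8k\Lambda\cong D/2k\Lambda.$$

A class in $U$ vanishes at the complex places. It vanishes in $\pi_n\mathbb S(K_v)$ at a real place exactly when its signature there is divisible by $8k$. So the kernel of the map to all completions is $8k\mathbb Z_{(2)}^r/8k\Lambda$. This group is zero for $r=0$, and is $(\mathbb Z/2)^{r-1}$ for $r\geq1$. ∎

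**Corollary 12.** Over $\mathbb Q$, every $\eta$-inverted stem injects into the product of the stems of the completions. For $k\ge1$, the classes in $\pi_{4k-1}\mathbb S(\mathbb Q)=W(\mathbb Q)/8k$ that vanish over every $\mathbb Q_p$ form the cyclic group generated by 8. Its order is the largest power of 2 dividing $k$. Over a real quadratic field, each stem $4k-1$ contains exactly one nonzero class that vanishes over every completion.

*Proof.* Take $r=1$ and $r=2$ in theorem 11. ∎
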